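# A short proof of strong density for the deformations of Vol3

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Lee showed that all but countably many members of a family $\rho_v$ of convex projective deformations of the hyperbolic 3-manifold Vol3 are strongly dense in $SL_4(\mathbb R)$. We give a short proof by comparing the dimensions of the composition factors of $S^2\rho_v$ and $\Lambda^2\rho_v$ at two values of $v$. The proof applies to every transcendental $v\in\mathbb C$, so it treats $SL_4(\mathbb R)$ and $SU(3,1)$ together.

## 1. Introduction

A subgroup of an algebraic group is *strongly dense* if any two of its elements that do not commute generate a Zariski dense subgroup. Breuillard, Green, Guralnick and Tao [BGGT] introduced this notion and constructed strongly dense free groups. Strongly dense surface groups were constructed in [LR2, LRW, BGL]. The first closed hyperbolic 3-manifold examples are due to Lee [L].

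Lee's setting is a closed hyperbolic orbifold covered four times by Vol3. Its fundamental group $\Gamma=\langle u,c\rangle$, called $\Gamma_3$ in [L], has a family of representations $\rho_v:\Gamma\to SL_4(\mathbb C)$ due to Cooper, Long, Thistlethwaite and Reid [CLT1, CLT2, LR1]. We recall it in §2. The main theorem of [L] states that $\rho_v$ is strongly dense in $SL_4(\mathbb R)$ for all but countably many $v\in(2,\infty)$.

Call a subgroup of $\Gamma$ *elementary* if it is virtually abelian. We prove the following.

**Theorem.** *Let $v\in\mathbb C$ be transcendental. Then $\rho_v$ is faithful, and $\rho_v(G)$ is Zariski dense in $SL_4(\mathbb C)$ for every non-elementary subgroup $G\le\Gamma$.*

**Corollary.** *For every transcendental $v>2$, hence for all but countably many $v>2$, every non-elementary subgroup of $\Gamma$ has Zariski dense image in $SL_4(\mathbb R)$. In particular, $\rho_v$ is strongly dense on $\pi_1(\mathrm{Vol3})$ and on every torsion-free non-abelian subgroup of $\Gamma$. The same holds in $SU(3,1)$ for every transcendental $v\in(-2,2)$.*

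**A necessary correction.** Theorems 1.1 and 1.2 of [L] are worded for all non-commuting pairs in the orbifold group $\Gamma$. Read literally, they fail because of torsion. For every $v$, the matrices $\rho_v(u^2)$ and $\rho_v(c)$ below are non-commuting involutions, so they generate a dihedral group. The argument of [L] treats the subgroups that contain a free group of rank two, which are exactly the non-elementary ones. The Corollary covers all of these. No larger class is possible, since a virtually abelian group is never Zariski dense in $SL_4$.

**The previous proof.** To my knowledge, the only previous proof is Lee's. It first proves generic irreducibility and then excludes the possible proper Zariski closures. It uses:

- the theorems of Koszul and Benoist on convex projective structures, including biproximality;
- Benoist's theorem on semisimplicity of Zariski closures;
- the classification of the non-solvable subalgebras of $\mathfrak{gl}_4(\mathbb R)$;
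- discreteness of the complex hyperbolic deformations, and the Kim–Kim theorem on subgroups of $SU(3,1)$ with real traces;
- an analysis of invariant forms and characteristic polynomials along the family.

The $SU(3,1)$ statement needs a further argument, based on results of Chen and Greenberg.

**What is new.** Our proof of density uses none of these. We keep Lee's idea, which he traces to [LR2], of specializing at $v=2$ and $v=i\sqrt2$. The new observation is that, on a non-elementary subgroup, the composition factors have the following dimensions.

| | $v=2$ | $v=i\sqrt2$ |
|---|---|---|
| $S^2\rho_v$ | $9+1$ | $3+4+3$ |
| $\Lambda^2\rho_v$ | $3+3$ | $1+4+1$ |

In each row, the two sums have no proper nonzero subsum in common. Hence both representations are irreducible for generic $v$. Density then follows from an elementary lemma of Larsen, whose proof we include.

## 2. The family

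To keep track of square roots, we use the parameter curve
$$X=\{(v,s,t)\in\mathbb C^3:\ s^2=v^2+8,\ \ s^2t^2=v^2-4\}.$$
Note that $s\ne0$ on $X$. The curve is irreducible, because none of $v^2+8$, $v^2-4$ and their product is a square in $\mathbb C(v)$.

For $x=(v,s,t)\in X$, put $\alpha=(v+s)/4$ and $\beta=(v-s)/4$, and set
$$
\rho_x(u)=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&t&1\\0&0&-1-t^2&-t\end{pmatrix},\qquad
\rho_x(c)=\begin{pmatrix}\alpha&0&1-\alpha^2&0\\0&\beta&0&\beta^2-1\\1&0&-\alpha&0\\0&-1&0&-\beta\end{pmatrix}.
$$
These are the matrices of [LR1] and [L]. They satisfy $\rho_x(u)^2=\operatorname{diag}(1,1,-1,-1)$ and $\rho_x(c)^2=1$. In the Theorem, $\rho_v$ means $\rho_x$ for any $x\in X$ above $v$. The two special points are
$$p=(2,\,2\sqrt3,\,0),\qquad q=(i\sqrt2,\,\sqrt6,\,i).$$

We use two facts about this example. Both are also taken as background in [L].

**(F1)** The matrices define representations of $\Gamma$, and $\rho_p$ is the discrete faithful holonomy representation of the hyperbolic structure [CLT1, LR1].

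**(F2)** As a Kleinian group, $\Gamma$ has no non-elementary subgroup conjugate into $PSL_2(\mathbb R)$ [MR, §9.5].

The relations of $\Gamma$ are polynomial identities in $x$, so they hold on all of $X$ once they hold on the real branch $v\ge2$. For completeness, the Appendix gives a direct proof of (F2).

The entries of each $\rho_x(g)$ are polynomials in $v,s,t$ with rational coefficients. We will use the following principle.

**(∗)** *If a Zariski closed set $Z\subseteq X$ is stable under $\operatorname{Aut}(\mathbb C/\mathbb Q)$ and contains a point with $v$ transcendental, then $Z=X$.*

Indeed, such a point has an infinite orbit, whereas a proper closed subset of an irreducible curve is finite.

## 3. Three lemmas

The first lemma describes the two special representations. This description also appears in [L]. We verify it directly.

**Lemma 1.** *There are a representation $\sigma:\Gamma\to GL_2(\mathbb C)$ with $(\det\sigma)^4=1$ and a character $\varepsilon:\Gamma\to\{\pm1\}$ such that:*

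1. *$\rho_q$ has a subrepresentation $\sigma$ with quotient $\varepsilon\bar\sigma$;*
2. *$\rho_p\cong\sigma\otimes\bar\sigma$.*

*Proof.* Let $z=(\sqrt6+i\sqrt2)/4$, so that $|z|^2=\frac12$ and $1-z^2=-i\sqrt3\,z^2$.

(1) At $q$ we have $1+t^2=0$, $\alpha=z$ and $\beta=-\bar z$. So the plane $\langle e_1,e_3\rangle$ is invariant, and $u,c$ act on it by
$$U=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad C=\begin{pmatrix}z&1-z^2\\1&-z\end{pmatrix}.$$
This defines $\sigma$. On the quotient, $u$ and $c$ act by $\bar U$ and $-\bar C$.

(2) Realize $\sigma\otimes\bar\sigma$ on $M_2(\mathbb C)$ by $g\cdot Y=\sigma(g)Y\sigma(g)^*$. Write
$$N(w)=\begin{pmatrix}0&wz\\ \overline{wz}&0\end{pmatrix}.$$
Then $u$ fixes the diagonal matrices, $u\cdot N(w)=N(-iw)$, and for real $a,b$,
$$c\cdot\operatorname{diag}(a,b)=\operatorname{diag}\left(\tfrac a2+\tfrac{3b}4,\ a+\tfrac b2\right)+N\left(a+\tfrac{i\sqrt3}{2}\,b\right).$$
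Take the basis
$$E_1=\operatorname{diag}\left(1,\tfrac2{\sqrt3}\right),\quad E_2=\operatorname{diag}\left(1,-\tfrac2{\sqrt3}\right),\quad E_3=N(1+i),\quad E_4=N(-1+i).$$
The element $u$ sends it to $E_1,E_2,-E_4,E_3$, which matches $\rho_p(u)$. Also
$$c\cdot E_1=\tfrac{1+\sqrt3}2E_1+E_3,\qquad c\cdot E_2=\tfrac{1-\sqrt3}2E_2-E_4.$$
These are the first two columns of $\rho_p(c)$. Since $c$ acts as an involution in both representations, they determine the other two columns. ∎

By (2), $\rho_p$ is equivalent to the projectivization of $\sigma$ followed by the standard map $[g]\mapsto (g\otimes\bar g)/|\det g|$ from $PGL_2(\mathbb C)$ onto $SO^+(3,1)$. By (F1), the projectivization of $\sigma$ is therefore discrete and faithful. It is the realization of $\Gamma$ as a Kleinian group.

The second lemma is a standard consequence of (F2). Put
$$W_{mn}=S^m\sigma\otimes S^n\bar\sigma,\qquad \dim W_{mn}=(m+1)(n+1).$$

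**Lemma 2.** *If $G\le\Gamma$ is non-elementary and $\sigma(G)\subset SL_2(\mathbb C)$, then every $W_{mn}$ is irreducible under $G$.*

*Proof.* Regard $SL_2(\mathbb C)$ as a real algebraic group, and let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\sigma(G)$. It is a nonzero $G$-invariant real subalgebra of $\mathfrak{sl}_2(\mathbb C)$.

The group $G$ preserves no complex line in $\mathfrak{sl}_2(\mathbb C)$. Otherwise the eigenlines of a matrix spanning that line would form an invariant set of one or two points of $\mathbb{CP}^1$, and $G$ would be elementary. By the Killing form, $G$ preserves no complex plane either.

Applying this to $\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$, we see that $\mathfrak h$ is either $\mathfrak{sl}_2(\mathbb C)$ or a real form of it. In the second case, a finite index subgroup of $\sigma(G)$ is conjugate into $SU(2)$ or $SL_2(\mathbb R)$. This contradicts discreteness or (F2), respectively. So $\mathfrak h=\mathfrak{sl}_2(\mathbb C)$.

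A $G$-invariant complex subspace of $W_{mn}$ is therefore stable under $Y\otimes1+1\otimes\bar Y$ for all $Y\in\mathfrak{sl}_2(\mathbb C)$. Using both $Y$ and $iY$, we find that it is stable under each summand separately. But $S^m\mathbb C^2\otimes S^n\mathbb C^2$ is irreducible under $\mathfrak{sl}_2(\mathbb C)\oplus\mathfrak{sl}_2(\mathbb C)$. ∎

The third lemma is a case of Larsen's alternative [K, Theorem 1.1.6].

**Lemma 3.** *Let $V=\mathbb C^4$. An infinite subgroup of $SL(V)$ that is irreducible on both $S^2V$ and $\Lambda^2V$ is Zariski dense.*

*Proof.* Let $H$ be its Zariski closure. An invariant subspace $V'\subset V$ gives an invariant subspace $S^2V'\subset S^2V$, so $H$ is irreducible on $V$. Hence $H$ is reductive, and its algebraic representations are completely reducible.

Since $V\otimes V=S^2V\oplus\Lambda^2V$, with summands of different dimensions, Schur's lemma gives
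$$2=\dim\operatorname{End}_H(V\otimes V)=\dim\,(V\otimes V\otimes V^*\otimes V^*)^H=\dim\operatorname{End}_H(V\otimes V^*).$$
As $V\otimes V^*=\mathbb C\oplus\mathfrak{sl}(V)$, it follows that $\mathfrak{sl}(V)$ is irreducible under $H$. The Lie algebra of $H$ is an invariant subspace, and it is nonzero because $H$ is infinite. So it equals $\mathfrak{sl}(V)$. ∎

## 4. Proof of the Theorem

Let $x\in X$ have transcendental $v$-coordinate. If $\rho_x(g)=1$, then (∗) gives $\rho_p(g)=1$, so $g=1$. Thus $\rho_x$ is faithful.

Let $G\le\Gamma$ be non-elementary. It suffices to prove density for a finite index subgroup of $G$, so we may assume that $\det\sigma=\varepsilon=1$ on $G$. Since $\rho_x(G)$ is infinite, Lemma 3 reduces the problem to showing that $S^2\rho_x$ and $\Lambda^2\rho_x$ are irreducible under $G$.

Let $F$ be $S^2$ or $\Lambda^2$, and suppose that $F\rho_x(G)$ preserves a proper nonzero subspace, of dimension $d$. The set
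$$\{(y,W)\in X\times\operatorname{Gr}_d(F\mathbb C^4):\ F\rho_y(g)\,W=W\ \text{ for all } g\in G\}$$
is Zariski closed and stable under $\operatorname{Aut}(\mathbb C/\mathbb Q)$. Its projection to $X$ is closed, because the Grassmannian is projective. This projection contains $x$, so by (∗) it is all of $X$. Hence **both $F\rho_p(G)$ and $F\rho_q(G)$ preserve a subspace of dimension $d$.**

At $p$, Lemma 1(2) and the usual decomposition of the squares of a tensor product give
$$S^2\rho_p\cong W_{22}\oplus W_{00},\qquad \Lambda^2\rho_p\cong W_{20}\oplus W_{02}.$$
At $q$, Lemma 1(1) gives a filtration of $F\rho_q$ with successive quotients $F\sigma$, $\sigma\otimes\bar\sigma$ and $F\bar\sigma$. All these pieces are irreducible by Lemma 2. By the Jordan–Hölder theorem, the possible values of $d$ are as follows.

| $F$ | factors at $p$ | possible $d$ | factors at $q$ | possible $d$ |
|---|---|---|---|---|
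| $S^2$ | $W_{22},\,W_{00}$ | $1,9$ | $W_{20},\,W_{11},\,W_{02}$ | $3,4,6,7$ |
| $\Lambda^2$ | $W_{20},\,W_{02}$ | $3$ | $W_{00},\,W_{11},\,W_{00}$ | $1,2,4,5$ |

In each row the two lists are disjoint. This contradiction proves the Theorem. ∎

**Proof of the Corollary.** For $v>2$ the matrices are real. For $v\in(-2,2)$ they preserve a Hermitian form $Q$ of signature $(3,1)$ [CLT2, §2.4].

Every real polynomial function on $SL_4(\mathbb R)$ or $SU(Q)$ is the restriction of a complex polynomial function on $SL_4(\mathbb C)$, because $\bar g=g$ on the first group and $g^*=Qg^{-1}Q^{-1}$ on the second. So Zariski density in $SL_4(\mathbb C)$ implies Zariski density in the real form.

Finally, a torsion-free elementary Kleinian group is abelian. Hence two non-commuting elements of a torsion-free subgroup of $\Gamma$ generate a non-elementary group. ∎

**Remark.** By [CLT2, Theorem 2.3], $\rho_v$ is discrete and faithful for all $v<2$ sufficiently close to $2$. Taking such a $v$ to be transcendental gives Lee's second theorem, on discrete strongly dense subgroups of $SU(3,1)$, with the correction noted in §1.

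## Appendix. A direct proof of (F2)

This is the standard quaternion algebra argument (compare [MR, §9.5]), applied to the matrices $U$ and $C$. Put
$$\mathbf i=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \mathbf j=\frac iz\begin{pmatrix}0&1-z^2\\1&0\end{pmatrix}.$$
Then $\mathbf i^2=-1$, $\mathbf j^2=\sqrt{-3}$ and $\mathbf{ij}=-\mathbf{ji}$. So $\mathbf i$ and $\mathbf j$ generate a quaternion algebra $A\subset M_2(\mathbb C)$ over $k=\mathbb Q(\sqrt{-3})$. It does not split over $K=\mathbb Q_3(\sqrt{-3})$, because $\sqrt{-3}$ is a uniformizer of $K$ and $-1$ is not a square in the residue field $\mathbb F_3$.

The matrices $U$ and $C$ are scalar multiples of $1-\mathbf i$ and $\mathbf i+\mathbf j$. So every element of the Kleinian group $\Gamma$ is represented by an element of $A^\times$.

Suppose that a non-elementary subgroup is conjugate into $PSL_2(\mathbb R)$. Choose two hyperbolic elements in it with no common fixed point, represented by $g_1,g_2\in A^\times$. The matrices $h_r=g_r^2/\det g_r$, for $r=1,2$, lie in $A$ and are simultaneously conjugate into $SL_2(\mathbb R)$. Hence the traces of $h_1$, $h_2$ and $h_1h_2$ lie in $k\cap\mathbb R=\mathbb Q$.

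Since $h_1$ and $h_2$ have no common eigenvector, the matrices $1,h_1,h_2,h_1h_2$ form a $k$-basis of $A$. By the Cayley–Hamilton identity and its polarization, their $\mathbb Q$-span is an algebra $B$, and $B\otimes_{\mathbb Q}k=A$. But every quaternion algebra over $\mathbb Q_3$ splits over every quadratic extension of $\mathbb Q_3$. So $A\otimes_kK=B\otimes_{\mathbb Q}K$ is split, a contradiction. ∎
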